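\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BD}{{\mathrm{BD}}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\demph}[1]{{\sl #1}}

\title{Bloch Discriminants without Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

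\begin{abstract}
A Bloch discriminant divides the parameter space of a periodic graph operator into chambers on which the number of real critical points is constant.
Regan, Sottile, and Telen used symbolic elimination to find Bloch discriminants for the hexagonal lattice and two larger bipartite graphs.
We prove all three theorems by hand, working directly on the compact torus.
For the hexagonal lattice, the proof is a few lines of calculus and the law of cosines.
For the largest graph, the discriminant of a binary cubic replaces a computed polynomial with 843 terms.
\end{abstract}

\maketitle

\section*{Introduction}

In the tight binding model of a crystal, the energy of an electron is a multivalued function on a compact torus.
Its graph is the real Bloch variety, and its critical values include the edges of the spectrum.
These critical points have been studied with algebraic geometry~\cite{DKS,FS}.
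Regan, Sottile, and Telen~\cite{RST} ask how their number depends on the parameters of the operator, and they call a hypersurface off which this number is locally constant a \demph{Bloch discriminant}.

Their principal result is a quintic Bloch discriminant for the hexagonal lattice~\cite[Thm.~1.7]{RST}, and they give analogs for bipartite graphs with four and five orbits of edges~\cite[Thms.~5.1 and~6.1]{RST}.
Each proof uses a computer to eliminate the torus variables from the complex critical point equations.
It then factors the eliminant and studies when its roots collide.
For the third graph, the Gr\"obner basis computation takes about an hour.

We prove these three theorems without elimination.
For each graph, the problem is to count the critical points of $|f|^2$ on the compact torus, where $f$ is an off-diagonal entry of the Floquet matrix.
For the first two graphs we list these points, and for the third we evaluate the Hessian at them.
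The last argument also gives a Bloch discriminant of degree $43$ in place of one of degree $247$, and an operator with $32$ real critical points, where the search in~\cite[Rem.~6.4]{RST} found at most $24$.
We do not treat the reciprocal $A$-discriminants of~\cite{RST} or the non-real critical points of the two larger graphs.

The ingredients for the hexagonal lattice are known, and our contribution there is to observe that they suffice.
In that case $|f|^2$ is the squared distance between the ends of a planar robot arm, whose critical configurations are closed or collinear; see~\cite[Lem.~7]{FaSc}, which credits Walker and Hausmann.
The triangle condition for $f$ to have a zero is in~\cite{HKNK}.
Criticality is expressed as a reality condition in~\cite[Lem.~A.2]{BBW} and~\cite{BCCM}, and it is related to planar linkages in~\cite{ABG,AG}.
For the larger graphs, $|f|^2$ is the squared distance between points on two ellipses, a function familiar in celestial mechanics~\cite{GBG}.
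Critical distances between quadrics are expressed through discriminants in~\cite{UY}.
Our cubic was suggested by the classical tangency test for a pencil of quadrics (see~\cite{WWK}) and by the contact function of~\cite{PW}.
None of these results is assumed below.

Section~\ref{S:Bloch} fixes notation and states the theorem for the hexagonal lattice, which is proved in Section~\ref{S:hex}.
The two larger graphs occupy Sections~\ref{S:four} and~\ref{S:five}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bloch varieties of bipartite graphs}\label{S:Bloch}

Let $\Gamma_5$ be the bipartite graph with one black and one white vertex at each point of $\ZZ^2$, in which each white vertex is joined to the black vertices at the same point and at the four adjacent points.
The five orbits of edges have labels $a,b,c,d,e\in\RR^\times$, and the two orbits of vertices have potentials $u,v\in\RR$.
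The \demph{Floquet matrix} of the resulting Schr\"odinger operator is
\[
  \begin{pmatrix} u & f(x^{-1},y^{-1})\\ f(x,y) & v\end{pmatrix},
  \qquad\text{where}\quad
  f\ \vcentcolon=\ a+bx+cy+dx^{-1}+ey^{-1}.
\]
Deleting the edges labeled $e$ (setting $e=0$) gives a graph $\Gamma_4$.
Also deleting those labeled $d$ gives the \demph{hexagonal lattice} $\Gamma_3$.
In each case the remaining edge labels are nonzero.

The \demph{Bloch variety} is defined by the characteristic polynomial
\[
  D\ =\ (\lambda-u)(\lambda-v)-N,
  \qquad\text{where}\quad N\ \vcentcolon=\ f(x,y)f(x^{-1},y^{-1}).
\]
Its \demph{critical points} are the solutions in $(\CC^\times)^2\times\CC$ of $D=x\,\partial_xD=y\,\partial_yD=0$.
A critical point is \demph{real} if it lies in $\TT^2\times\RR$, where $\TT\subset\CC$ is the unit circle.
We write $x=\cos\theta+i\sin\theta$ and $y=\cos\varphi+i\sin\varphi$, and use subscripts for partial derivatives.
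The four points $(\pm1,\pm1)$ are the \demph{corner points}.

\begin{definition}[{\cite[Def.~1.6]{RST}}]
A nonzero polynomial in the parameters is a \demph{Bloch discriminant} if the number of real critical points is constant on each \demph{chamber}, that is, on each connected component of the set of real parameters where the polynomial and the edge labels are nonzero.
\end{definition}

\begin{lemma}\label{L:double}
If $u\neq v$, then the number of real critical points is twice the number of critical points of the function $N=|f|^2$ on $\TT^2$.
\end{lemma}

\begin{proof}
The equations are $N_\theta=N_\varphi=0$ and $(\lambda-u)(\lambda-v)=N$.
The last is a quadratic in $\lambda$ with discriminant $(u-v)^2+4N>0$.
\end{proof}

\begin{theorem}[{\cite[Thm.~1.7]{RST}}]\label{T:hex}
Let $\Delta\vcentcolon=(a+b+c)(a+b-c)(a-b+c)(a-b-c)$.
Then $(u-v)\Delta$ is a Bloch discriminant for the hexagonal lattice.
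When $u\neq v$, there are twelve real critical points if $\Delta<0$ and eight if $\Delta>0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The hexagonal lattice}\label{S:hex}

\begin{proof}[Proof of Theorem~\ref{T:hex}]
Here $f=a+bx+cy$, so $N_\theta=-2b\Im(x\bar f)$ and $N_\varphi=-2c\Im(y\bar f)$.
Thus a point of $\TT^2$ is critical for $N$ exactly when $x\bar f$ and $y\bar f$ are real.
In that case
\[
   a\bar f\ =\ |f|^2-b\,x\bar f-c\,y\bar f
\]
is also real, so either $f=0$ or both $x$ and $y$ are real.
The critical points of $N$ are therefore the zeros of $f$ and the four corner points.

The zeros of $f$ on $\TT^2$ correspond to those $x\in\TT$ with $|a+bx|=|c|$, that is, with
\[
   2ab\cos\theta\ =\ c^2-a^2-b^2.
\]
Since $\Delta=(c^2-a^2-b^2)^2-(2ab)^2$, there are two such $x$, neither real, if $\Delta<0$, and none if $\Delta>0$.
So $N$ has six or four critical points, and Lemma~\ref{L:double} completes the proof.
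\end{proof}

The theorem is accompanied in~\cite[Table~1 and Thm.~4.1]{RST} by a finer description of the critical points, including on the discriminant.
This is also elementary.

\begin{proposition}\label{P:table}
For the hexagonal lattice, there are twelve complex critical points, counted with multiplicity.
If $(u-v)\Delta\neq0$, then they are simple: two lie over each corner point, two have $\lambda=u$, and two have $\lambda=v$.
The real critical points are as in Table~\ref{Ta:hex}.
\end{proposition}

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c||c|c|}\hline
 & \multicolumn{2}{c||}{$u\neq v$} & \multicolumn{2}{c|}{$u=v$}\\\cline{2-5}
 & nondegenerate & degenerate & nondegenerate & degenerate\\\hline\hline
 $\Delta<0$ & $(3,6,3)$ & none & $(1,6,1)$ & 2 Dirac points\\
 $\Delta>0$ & $(2,4,2)$ & none & $(2,4,2)$ & none\\
 $\Delta=0$ & $(1,4,1)$ & 2 of mult.\ 3 & $(1,4,1)$ & 1 of mult.\ 6\\\hline
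\end{tabular}
\medskip
\caption{Real critical points. Triples count minima, saddles, and maxima.}
\label{Ta:hex}
\end{table}

\begin{proof}
Allow $\theta$ and $\varphi$ to be complex.
Then $N=R^2+S^2$, where $R=a+b\cos\theta+c\cos\varphi$ and $S=b\sin\theta+c\sin\varphi$.
We have
\[
   N_\theta\ =\ 2b(S\cos\theta-R\sin\theta)
   \qquad\text{and}\qquad
   N_\theta+N_\varphi\ =\ -2aS,
\]
so $\langle N_\theta,N_\varphi\rangle=\langle S,R\sin\theta\rangle$.
As intersection multiplicities are additive, the critical points of $N$ are, with multiplicity, the solutions of $S=\sin\theta=0$ together with those of $S=R=0$.
The first system gives each corner point once.
The second is $f(x,y)=f(x^{-1},y^{-1})=0$, or
\[
   y\ =\ -(a+bx)/c,\qquad abx^2+(a^2+b^2-c^2)x+ab\ =\ 0.
\]
The discriminant of this quadratic is $\Delta$, which is also the product of the values of $f$ at the corner points.
Hence $N$ has six simple critical points if $\Delta\neq0$.
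If $\Delta=0$, it has three simple ones and a triple one at the corner point where $f$ vanishes.
At all of these, $N\geq0$.
Thus two critical points of the same multiplicity lie over each, unless $u=v$ and $N=0$, when there is one of twice the multiplicity.

For the types, changing the signs of $f$, $x$, and $y$ lets us assume that $a,b,c>0$.
Then $N$ has its maximum on $\TT^2$ at $(1,1)$.
At a corner point, $\det\Hess(N/2)=abc\,xy\,f(x,y)$.
At the three other corner points this is $abc$ times
\[
   a-b-c,\qquad b-a-c,\qquad c-a-b.
\]
At least two of these numbers are negative, and their product has the sign of $\Delta$.
If $\Delta<0$, we have three saddles, and the two zeros of $f$ are minima.
If $\Delta\geq0$, we have two saddles, and the last corner point must be the minimum.

The two branches $\lambda=\frac12\bigl(u+v\pm\sqrt{(u-v)^2+4N}\,\bigr)$ have the types of $\pm N$ wherever the radicand is positive.
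Finally, if $u=v$ and $\Delta<0$, then $R,S$ are local coordinates at each zero of $f$, and the Bloch variety is the cone $(\lambda-u)^2=R^2+S^2$, which is a Dirac point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A graph with four orbits of edges}\label{S:four}

Set $p\vcentcolon=b+d$, $\beta\vcentcolon=b-d$, and $P\vcentcolon=4bd=p^2-\beta^2\neq0$.
For $\Gamma_4$ we have $f=g+cy$, where $g\vcentcolon=a+p\cos\theta+i\beta\sin\theta$.
On $\TT$, we have $|g|^2-c^2=k(\cos\theta)$, where
\[
   k(t)\ \vcentcolon=\ Pt^2+2ap\,t+a^2+\beta^2-c^2.
\]
The discriminant of $k$ is four times $G_4\vcentcolon=a^2p^2-P(a^2+\beta^2-c^2)$, and $k(1)k(-1)$ is the product of the four numbers $a\pm p\pm c$.

\begin{theorem}[{\cite[Thm.~5.1]{RST}}]\label{T:four}
A Bloch discriminant for $\Gamma_4$ is
\[
   (u-v)\,(a^2p^2-P^2)\;G_4\prod_{\pm,\pm}(a\pm p\pm c).
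\]
Where this is nonzero, let $n$ be the number of roots of $k$ in $(-1,1)$.
Then there are $16+4n$ real critical points if $|ap|<|P|$, and $8+4n$ otherwise.
\end{theorem}

\begin{proof}
We have $N_\varphi=2c\Im(f\bar y)=2c\Im(g\bar y)$.
Where this vanishes, $f=ry$ with $r$ real, and $N_\theta=2r\Re(g_\theta\bar y)$.
The critical points of $N$ are therefore the zeros of $f$ and the solutions of
\begin{equation}\label{Eq:linear}
   \Im(g\bar y)\ =\ \Re(g_\theta\bar y)\ =\ 0.
\end{equation}
The zeros of $f$ correspond to the $2n$ points $x\in\TT$ with $k(\cos\theta)=0$.

For fixed $x$, \eqref{Eq:linear} is a pair of real linear equations for $y\in\CC=\RR^2$, whose determinant is, up to sign,
\[
   \Re(g_\theta\bar g)\ =\ -\tfrac12\sin\theta\;k'(\cos\theta)\ =\ -\sin\theta\,(P\cos\theta+ap).
\]
The equations are never both trivial.
Indeed, $g=g_\theta=0$ forces $\beta=0$, then $\sin\theta=0$ and $a=\pm p$, and so $a^2p^2=P^2$.
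Thus each zero of the determinant gives exactly two solutions $y\in\TT$, and \eqref{Eq:linear} has eight solutions if $|ap|<|P|$ and four otherwise.
None is a zero of $f$, as the roots of $k$ are simple and different from $\pm1$.
For the same reason, $n$ is constant on each chamber.
Now apply Lemma~\ref{L:double}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A graph with five orbits of edges}\label{S:five}

Keep $p,\beta,P$ from Section~\ref{S:four}, and set $q\vcentcolon=c+e$, $\gamma\vcentcolon=c-e$, and $Q\vcentcolon=4ce=q^2-\gamma^2\neq0$.
On $\TT^2$ we have $f=R+iS$, where now
\[
   R\ =\ a+p\cos\theta+q\cos\varphi
   \qquad\text{and}\qquad
   S\ =\ \beta\sin\theta+\gamma\sin\varphi.
\]
The critical points of $N=R^2+S^2$ are the solutions of
\begin{equation}\label{Eq:crit}
   pR\sin\theta\ =\ \beta S\cos\theta,
   \qquad
   qR\sin\varphi\ =\ \gamma S\cos\varphi.
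\end{equation}

Using the linear forms $\ell\vcentcolon=\beta^2s+\gamma^2t$ and $w\vcentcolon=Ps+Qt$, define the binary cubic
\[
   C_\Lambda(s,t)\ \vcentcolon=\ \ell\cdot\bigl((s+t)w-a^2st\bigr)-\Lambda\,stw
   \ =\ c_0s^3+c_1s^2t+c_2st^2+c_3t^3.
\]
Note that $c_0=P\beta^2$ and $c_3=Q\gamma^2$.
Its discriminant
\begin{equation}\label{Eq:G}
   G(\Lambda)\ \vcentcolon=\ c_1^2c_2^2-4c_0c_2^3-4c_1^3c_3+18c_0c_1c_2c_3-27c_0^2c_3^2
\end{equation}
is a quartic in $\Lambda$ with leading coefficient $P^2Q^2$.
Remark~\ref{R:same} shows that this is the polynomial $G$ with 843 terms computed in~\cite[\S6]{RST}.
Set $H(\lambda)\vcentcolon=G((\lambda-u)(\lambda-v))$ and
\begin{align*}
   D_{\pm,\pm}&\vcentcolon= a\pm p\pm q, &
   K&\vcentcolon= q^2\beta^2-p^2\gamma^2=4(bc-de)(be-cd),\\
   D_1&\vcentcolon=(a^2-P-Q)^2-4PQ, &
   D_2&\vcentcolon= a^2\beta^2\gamma^2+(\beta^2-\gamma^2)K.
\end{align*}

\begin{theorem}[{\cite[Thm.~6.1]{RST}}]\label{T:five}
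A Bloch discriminant for $\Gamma_5$ is
\[
   \BD\ \vcentcolon=\ (u-v)\cdot\disc_\lambda H\cdot D_1\,D_2\prod_{\pm,\pm}D_{\pm,\pm}\,G(D_{\pm,\pm}^2).
\]
\end{theorem}

We will show that every critical point of $N$ on $\TT^2$ is nondegenerate when $\BD\neq0$.

\subsection{Critical points and roots of the cubic}

Equations~\eqref{Eq:crit} say that $pR+i\beta S$ is a real multiple of $x$ and that $qR+i\gamma S$ is a real multiple of $y$.
Call a point $(x,y)\in\TT^2$ \demph{balanced} if there are real numbers $s,t$ with
\begin{equation}\label{Eq:balanced}
   x=s\,(pR+i\beta S),\qquad y=t\,(qR+i\gamma S),\qquad \ell(s,t)=1.
\end{equation}

\begin{lemma}\label{L:cubic}
Suppose that $\beta\gamma\neq0$.
Let $(x,y)\in\TT^2$ be a critical point of $N$, with critical value $\Lambda$.
\begin{enumerate}
\item If the point is balanced, then $(s:t)$ is a multiple root of $C_\Lambda$, so $G(\Lambda)=0$.
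\item If $S\neq0$, then the point is balanced.
\item If $S\neq0$ and the point is degenerate, then $\Lambda$ is a multiple root of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Real parts in~\eqref{Eq:balanced} give $R=a+(p^2s+q^2t)R=a+(w+1)R$.
From this and $|x|=|y|=1$ we obtain
\begin{equation}\label{Eq:relations}
   wR=-a,\qquad s^{-2}=PR^2+\beta^2\Lambda,\qquad t^{-2}=QR^2+\gamma^2\Lambda.
\end{equation}
Consequently $stw\ell\neq0$, and both partial derivatives of
\[
   \frac{C_\Lambda}{stw\ell}\ =\ \frac1s+\frac1t-\frac{a^2}{w}-\frac{\Lambda}{\ell}
\]
vanish at $(s,t)$.
This function is homogeneous of degree $-1$, so by Euler's identity it vanishes there too.
Thus $(s:t)$ is a multiple root.

(2) As $\beta S$ and $\gamma S$ are nonzero, \eqref{Eq:crit} gives the first two equations of~\eqref{Eq:balanced}.
Their imaginary parts give $S=\ell S$, so $\ell=1$.

(3) By~\eqref{Eq:balanced}, $f_\theta=isp\beta f$ and $\Re(f_{\theta\theta}\bar f)=-1/s$ at our point, and similarly for $\varphi$.
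Hence
\[
   \Hess(N/2)\ =\
   \begin{pmatrix} s^2p^2\beta^2\Lambda-1/s & st\,pq\,\beta\gamma\,\Lambda\\
                   st\,pq\,\beta\gamma\,\Lambda & t^2q^2\gamma^2\Lambda-1/t\end{pmatrix}.
\]
From $|x|=|y|=1$ we have $s^2p^2\Lambda=1+Ps^2S^2$ and $t^2q^2\Lambda=1+Qt^2S^2$.
As $\ell=1$, the determinant is
\begin{equation}\label{Eq:det}
   \frac{1-s^3p^2\beta^2\Lambda-t^3q^2\gamma^2\Lambda}{st}
   \ =\ -\frac{S^2}{st}\,\bigl(P\beta^2s^3+Q\gamma^2t^3\bigr).
\end{equation}
By (1) and the values of $c_0$ and $c_3$,
\[
   C_\Lambda(\sigma,\tau)\ =\ \Bigl(\frac{\sigma}{s}-\frac{\tau}{t}\Bigr)^2
   \bigl(P\beta^2s^2\sigma+Q\gamma^2t^2\tau\bigr).
\]
So if~\eqref{Eq:det} vanishes, then $(s:t)$ is a triple root.
The discriminant of binary cubics has zero gradient at such a cubic: after an $\mathrm{SL}_2$ change of variables we have $c_1=c_2=c_3=0$, and each term of~\eqref{Eq:G} has degree at least two in these coefficients.
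Thus $G'(\Lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:five}]
Suppose that $\BD\neq0$.
Then $G$ has simple roots, because $H$ does.
If $\beta=0$, then $c_0=0$ and $G$ is divisible by $c_1^2=P^2(\gamma^2-\Lambda)^2$.
Hence $\beta\neq0$, and likewise $\gamma\neq0$.
If $p=q=0$, then $w=-\ell$ and $C_{a^2}=-\ell^2(s+t)$, so that $G(D_{+,+}^2)=G(a^2)=0$.
Hence $(p,q)\neq(0,0)$.

Let $(x,y)\in\TT^2$ be a degenerate critical point of $N$.
By Lemma~\ref{L:cubic}(3), $S=0$.
We derive a contradiction in each of two cases.

Suppose that $(x,y)$ is a corner point.
Then $R$ is one of the $D_{\pm,\pm}$, so it is nonzero, and
\begin{equation}\label{Eq:corner}
   0\ =\ \det\Hess(N/2)\ =\ (\beta^2-pxR)(\gamma^2-qyR)-\beta^2\gamma^2.
\end{equation}
If one of $p,q$ vanished, this would force the other to vanish.
We may therefore set $s=x/(pR)$ and $t=y/(qR)$, and~\eqref{Eq:corner} becomes $\ell(s,t)=1$.
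The point is balanced, so $G(R^2)=0$ by Lemma~\ref{L:cubic}(1), contradicting $\BD\neq0$.

Suppose that $(x,y)$ is not a corner point.
Then $\beta\sin\theta=-\gamma\sin\varphi\neq0$, and~\eqref{Eq:crit} gives $pR=qR=0$, so $R=0$.
Thus $\det\Hess(N/2)$ is the square of the Jacobian
\[
   R_\theta S_\varphi-R_\varphi S_\theta\ =\
   -\frac{\sin\theta}{\gamma}\,\bigl(q\beta^2\cos\theta+p\gamma^2\cos\varphi\bigr).
\]
As this vanishes, $(\cos\theta,\cos\varphi)=\kappa\,(p\gamma^2,-q\beta^2)$ for some $\kappa$.
Now $R=0$ reads $a=\kappa K$, and $\beta^2\sin^2\theta=\gamma^2\sin^2\varphi$ reads $\beta^2-\gamma^2=-\kappa^2\beta^2\gamma^2K$.
Together these give $D_2=0$, again a contradiction.

Thus all critical points of $N$ on $\TT^2$ are nondegenerate.
By the implicit function theorem and the compactness of $\TT^2$, their number is constant on each chamber, and Lemma~\ref{L:double} applies.

Finally, $\BD$ is not the zero polynomial.
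Each $G(D_{\pm,\pm}^2)$ specializes to $a^8b^4c^4$ when $d=e=0$, and $\disc_\lambda H\neq0$ in Example~\ref{Ex:32} below.
The other factors are visibly nonzero.
\end{proof}

\subsection{An operator with 32 real critical points}

Suppose that $\beta\gamma\neq0$.
Then a critical point of $N$ with $S\neq0$ is determined up to complex conjugation by its critical value $\Lambda$.
Indeed, $(s:t)$ is the only multiple root of $C_\Lambda$, the equation $\ell=1$ fixes $s$ and $t$, and then $R=-a/w$ and $S^2=\Lambda-R^2$.
As $G$ is a quartic, there are at most eight such points.

\begin{example}\label{Ex:32}
For $\rho>0$, the point $(x,y)=\bigl(\xi(p+i\beta\rho),\,\eta(q+i\gamma\rho)\bigr)$ lies on $\TT^2$ when
\[
   \xi=\pm(p^2+\beta^2\rho^2)^{-1/2}
   \qquad\text{and}\qquad
   \eta=\pm(q^2+\gamma^2\rho^2)^{-1/2}.
\]
If $a+P\xi+Q\eta=0$, then $R=\beta^2\xi+\gamma^2\eta$ and $S=\rho R$, so~\eqref{Eq:crit} holds.

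Take $(a,b,c,d,e)=(\frac12,2,2,1,-1)$, so that $p=\gamma=3$, $q=\beta=1$, and $P=-Q=8$.
Then $|\xi|<3|\eta|$, so $R=\xi+9\eta\neq0$.
The condition $a+P\xi+Q\eta=0$ becomes
\[
   \pm(1+9\rho^2)^{-1/2}\pm(9+\rho^2)^{-1/2}\ =\ \tfrac1{16}.
\]
The sum of the two radicals goes from $\frac43$ to $0$ on $(0,\infty)$, which gives one solution.
Their difference has values $\frac23,-\frac18,0$ at $\rho=0,\sqrt7,\infty$, which gives three more.
With their conjugates, we have eight critical points with $S\neq0$.
Hence $G$ has four distinct positive roots, each a critical value of $N$, and $H$ has eight distinct roots.
As the solutions come from sign changes, this remains true for all nearby parameters.

As in the proof of Theorem~\ref{T:five}, the critical points with $S=0$ are the corner points and the zeros of $f$.
The zeros correspond to the solutions of $(\frac12+3\cos\theta)^2+\frac19\sin^2\theta-1=0$.
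This quadratic in $\cos\theta$ is positive at $\pm1$ and negative at $0$, so there are four zeros.
For $u\neq v$ there are therefore $2(8+4+4)=32$ real critical points.
The search in~\cite[Rem.~6.4]{RST} used only positive labels, whereas here $e<0$.
\end{example}

\begin{remark}\label{R:same}
Write $\widetilde G$ for the quartic of~\cite[\S6]{RST}.
It is defined there as the last factor of an element $\Lambda\cdot\prod(\Lambda-D_{\pm,\pm}^2)\cdot\widetilde G(\Lambda)$ of the critical point ideal, so this product vanishes at every critical value of $N$.
Its leading coefficient is $256\,b^2c^2d^2e^2=P^2Q^2$.
For parameters near those of Example~\ref{Ex:32} with all $G(D_{\pm,\pm}^2)\neq0$, the four roots of $G$ must then be roots of $\widetilde G$.
Thus $G=\widetilde G$ on a nonempty open set of parameters, and hence identically.
\end{remark}

\subsection{A smaller Bloch discriminant}

The proof of Theorem~\ref{T:five} shows where each kind of critical point degenerates, which lets us lower the degree from $247$ to $43$.

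\begin{corollary}
Let $A\vcentcolon=(a^2K+P^2\gamma^2-Q^2\beta^2)^3+27a^2KP^2Q^2\beta^2\gamma^2$.
A Bloch discriminant for $\Gamma_5$ is
\[
   (u-v)\,\beta\gamma\,D_2\,A\prod_{\pm,\pm}D_{\pm,\pm}\,(apq\pm Pq\pm Qp).
\]
\end{corollary}

\begin{proof}
Where this is nonzero, $\beta\gamma\neq0$ and $(p,q)\neq(0,0)$.
The determinant in~\eqref{Eq:corner} equals $xyR\,(apq+Pqx+Qpy)$, so the corner points are nondegenerate.
So are the other critical points with $S=0$, as $D_2\neq0$.

At a degenerate critical point with $S\neq0$, put $\xi=sR$ and $\eta=tR$, which are nonzero.
By~\eqref{Eq:relations}, $a+P\xi+Q\eta=0$ and $K=\beta^2/\eta^2-\gamma^2/\xi^2$.
As~\eqref{Eq:det} vanishes, there is a $\kappa$ with $\gamma^2=\kappa P\xi^3$ and $\beta^2=-\kappa Q\eta^3$.
Then $K=\kappa a$, and
\[
   \bigl(a^2K,\ P^2\gamma^2,\ -Q^2\beta^2\bigr)\ =\ \kappa\,\bigl(a^3,\ (P\xi)^3,\ (Q\eta)^3\bigr).
\]
When three numbers sum to zero, the sum of their cubes is three times their product.
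This gives $A=0$, a contradiction.
We conclude as in Theorem~\ref{T:five}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ABG}
L.~Alon, G.~Berkolaiko, and M.~Goresky.
Smooth critical points of eigenvalues on the torus of magnetic perturbations of graphs.
arXiv:2505.17215.

\bibitem{AG}
L.~Alon and M.~Goresky.
Morse theory for discrete magnetic operators and nodal count distribution for graphs.
arXiv:2212.00830.

\bibitem{BBW}
R.~Band, G.~Berkolaiko, and T.~Weyand.
Anomalous nodal count and singularities in the dispersion relation of honeycomb graphs.
arXiv:1503.07245.

\bibitem{BCCM}
G.~Berkolaiko, Y.~Canzani, G.~Cox, and J.~L. Marzuola.
A local test for global extrema in the dispersion relation of a periodic graph.
arXiv:2004.12931.

\bibitem{DKS}
N.~T. Do, P.~Kuchment, and F.~Sottile.
Generic properties of dispersion relations for discrete periodic operators.
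arXiv:1910.06472.

\bibitem{FaSc}
M.~Farber and D.~Sch\"utz.
Homology of planar polygon spaces.
arXiv:math/0609140.

\bibitem{FS}
M.~Faust and F.~Sottile.
Critical points of discrete periodic operators.
arXiv:2206.13649.

\bibitem{GBG}
G.~F. Gronchi, G.~Ba\`u, and C.~Grassi.
Revisiting the computation of the critical points of the Keplerian distance.
arXiv:2305.13900.

\bibitem{HKNK}
Y.~Hasegawa, R.~Konno, H.~Nakano, and M.~Kohmoto.
Zero modes of tight binding electrons on the honeycomb lattice.
arXiv:cond-mat/0604433.

\bibitem{PW}
J.~W. Perram and M.~S. Wertheim.
Statistical mechanics of hard ellipsoids. I. Overlap algorithm and the contact function.
{\em J. Comput. Phys.}, 58:409--416, 1985.

\bibitem{RST}
M.~H. Regan, F.~Sottile, and S.~Telen.
Bloch discriminants of discrete periodic operators.
arXiv:2611.33025.

\bibitem{UY}
A.~Yu. Uteshev and M.~V. Yashina.
Metric problems for quadrics in multidimensional space.
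arXiv:1207.2243.

\bibitem{WWK}
W.~Wang, J.~Wang, and M.-S. Kim.
An algebraic condition for the separation of two ellipsoids.
{\em Comput. Aided Geom. Design}, 18:531--539, 2001.

\end{thebibliography}

\end{document}
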